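\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{fact}{Fact}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\IC}{\mathrm{IC}}
\newcommand{\AND}{\ensuremath{\mathsf{AND}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}[2]{D(#1\,\|\,#2)}

\begin{document}

\title{Inconsistent views and the number-on-the-forehead\\
informational complexity of AND}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Leonardos, Saks and Wang proved a lower bound of $\Omega(1/(k^24^k))$ on
the informational complexity of $\AND_k$ in the number-on-the-forehead model.
For this purpose they developed a theory of Hellinger volume, a many-distribution
analog of Hellinger distance.

We give a short proof of their theorem that needs only ordinary Hellinger
distance. The idea is to run the protocol on views that come from no common
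input. The proof recovers their explicit bound for every $k\ge2$ and every error
$\delta<1/2$, and it improves the order to $\Omega(1/(k^22^k))$. As a
complement, we combine the same idea with an inequality of Jayram to show that
the exact order, for fixed $0<\delta<1/2$, is $\Theta(1/(k2^k))$.

\bigbreak\noindent{\bf Keywords:}
informational complexity, number-on-the-forehead, Hellinger distance,
multi-party protocols.
\end{abstract}

\section{Introduction}
In the number-on-the-forehead (NOF) model \cite{cfl83}, each of $k$ players sees
every input but his own. The overlap between the players' views makes lower
bounds hard to prove, and it is natural to ask which techniques carry over from
the number-in-the-hand (NIH) model. One candidate is the method of Bar-Yossef,
Jayram, Kumar and Sivakumar \cite{byjks04}, which reduces disjointness to the
question of how much information a protocol for the $\AND$ of $k$ bits must
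reveal. In the NIH model that question was pursued in \cite{byjks04,cks03} and
settled by Gronemeier \cite{gro09} and Jayram \cite{j09}.

Lee, Leonardos, Saks and Wang \cite{llsw14} took up the question in the NOF
model. Let $\zeta_j$ be uniform on the $k$-bit strings $z$ with $z_j=0$, and let
$\eta=\{\zeta_1,\dots,\zeta_k\}$. Their main result
\cite[Theorem~10]{llsw14} is
\begin{equation}\label{eq.llsw}
  \IC_{\eta,\delta}(\AND_k)\ge\log e\cdot
  \bigl(1-2\sqrt{\delta(1-\delta)}\bigr)\cdot\frac1{k^2\,4^{k-1}}.
\end{equation}
They also give an upper bound of $O(1/2^k)$, and they report independent lower
bounds by Beame, Hopkins, Hrube\v{s} and Rashtchian in restricted settings.
We know of no other proof of (\ref{eq.llsw}).

The argument in \cite{llsw14} works with geometric means of $2^{k-1}$ transcript
distributions. It requires an entropy bound on the gap between the arithmetic
and geometric mean, proved by Lagrange multipliers; a symmetric-difference
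inequality; an induction over sets of coordinates; a cut-and-paste identity
between the two parity classes of the cube; and an optimization based on
H\"older's inequality.

Our proof uses none of these steps. It starts from the observation that a
protocol still produces a transcript if the players' views contradict one
another. Let $R_j$ be the distribution of the transcript when player $j$ is
shown only ones and everyone else is shown only zeros. For $k\ge3$ no input
gives these views. However, player $j$ does see only ones on one input in the
support of $\zeta_j$. It follows that if little is revealed under $\zeta_j$,
then $R_j$ is close to the transcript distribution of the all-zero input. On the
other hand, if this happens for all $j$, then the protocol cannot tell the
all-zero input from the all-one input.

The tools that carry this out are old. The product form of transcript
probabilities and the use of Hellinger distance come from \cite{byjks04}, and
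our Lemma~\ref{lemma.views} is the Pythagorean lemma of that paper, applied to
player $j$ against all the others. Lemma~\ref{lemma.correct} is a variant of a
step in their NIH lower bound; factoring a likelihood ratio over the players, as
we do there, is also familiar from the NIH setting \cite{cks03,gro09}. Our
contribution is to see that inconsistent views make these tools available in the
NOF model.

Sections~\ref{sec.prelim}--\ref{sec.main} prove (\ref{eq.llsw}) from first
principles. The last two sections are complements, and that proof does not
depend on them. Section~\ref{sec.tight} finds the exact order of
$\IC_{\eta,\delta}(\AND_k)$, and Section~\ref{sec.means} gives a short proof of
the inequality between means from \cite{llsw14}.

\section{Preliminaries and notation}\label{sec.prelim}
\paragraph{Notation}
Throughout, $k\ge2$, $0\le\delta<1/2$, and $\log$ is to base 2. We put
\[\gamma=\bigl(\sqrt{1-\delta}-\sqrt\delta\bigr)^2=1-2\sqrt{\delta(1-\delta)}.\]
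The all-zero and all-one strings, of any length, are $\zero$ and $\one$. The
string $u_j\in\{0,1\}^k$ has a single zero, in position $j$. Deleting position
$j$ from $z$ gives $z^{-j}$. Operations on functions are pointwise. We use the
Weierstrass product inequality, which is the union bound for independent events:
\begin{equation}\label{eq.union}
  \prod_jt_j\ge1-\sum_j(1-t_j)\qquad\text{for }t_j\in[0,1].
\end{equation}

\paragraph{Hellinger distance}
For distributions $P,Q$ on a finite set, let
\[d(P,Q)=\bigl\|\sqrt P-\sqrt Q\bigr\|_2,\qquad\text{so that}\qquad
  d^2(P,Q)=2-2\sum\sqrt{PQ}.\]
This is $\sqrt2$ times the usual Hellinger distance. The relative entropy is
$\D PQ=\sum P\log(P/Q)$. Since $\ln t\ge1-1/t$, summing over the support of $P$
gives the standard bound
\begin{equation}\label{eq.kl}
  \ln2\cdot\D PQ=2\sum P\ln\sqrt{P/Q}\ge2\sum\bigl(P-\sqrt{PQ}\bigr)=d^2(P,Q).
\end{equation}

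\paragraph{Protocols and views}
A private-coin NOF protocol $\Pi$ is a finite binary tree. Its leaves are the
transcripts, and each is labeled with an output. At an internal node a
designated player sends a bit, which is a function of the node, his private
coins, and his \emph{view} in $\{0,1\}^{k-1}$. (Any values of this function that
are never needed on an actual input may be fixed arbitrarily.) On input $z$, the
view of player $j$ is $z^{-j}$; the transcript is denoted $\Pi(z)$ and its
distribution $P_z$. A $\delta$-error protocol is correct on each input with
probability at least $1-\delta$.

Let $q_j(\omega;y)$ be the probability, over the coins of player $j$, that with
view $y$ he follows the path to the leaf $\omega$ at all of his nodes on that
path.

\begin{fact}\label{fact.product}
For arbitrary views $y_1,\dots,y_k$, the function $\prod_jq_j(\,\cdot\,;y_j)$ is
a probability distribution on transcripts. When $y_j=z^{-j}$ for all $j$, it
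equals $P_z$.
\end{fact}
\begin{proof}
Give each player $j$ the view $y_j$ and run the protocol. Exactly one leaf is
reached. The players' coins are independent, so this leaf is $\omega$ with
probability $\prod_jq_j(\omega;y_j)$.
\end{proof}

\paragraph{Informational complexity}
Let $C_j(\Pi)$ be the mutual information $I(Z;\Pi(Z))$ for $Z\sim\zeta_j$. If
$M_j$ is the average of $P_z$ over the inputs with $z_j=0$, then
\begin{equation}\label{eq.info}
  C_j(\Pi)=\frac1{2^{k-1}}\sum_{z:\,z_j=0}\D{P_z}{M_j}.
\end{equation}
We define
\[\IC_{\eta,\delta}(\AND_k)=\inf_\Pi\frac1k\sum_{j=1}^kC_j(\Pi),\]
where $\Pi$ ranges over the $\delta$-error protocols for $\AND_k$.

\paragraph{Remark}
This is the usual conditional informational complexity, which is what
\cite{llsw14} say they intend and what their proof bounds. Their printed formula
puts the minimum inside the average, but the same protocol must serve for all
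$j$. Otherwise the value would be zero, since under $\zeta_j$ another player
could announce $z_j$ and end the protocol.

\section{Properties of transcript distributions}\label{sec.lemmas}
Fix a $\delta$-error protocol $\Pi$ for $\AND_k$. For each $j$, define the
distribution
\[R_j=q_j(\,\cdot\,;\one)\prod_{i\ne j}q_i(\,\cdot\,;\zero).\]

\paragraph{Hellinger distance and information}
Only two of the inputs in the support of $\zeta_j$ are needed.

\begin{lemma}\label{lemma.info}
$d^2(P_\zero,P_{u_j})\le2^k\ln2\cdot C_j(\Pi)$.
\end{lemma}
\begin{proof}
By the triangle inequality and (\ref{eq.kl}),
\begin{align*}
  d^2(P_\zero,P_{u_j})&\le2d^2(P_\zero,M_j)+2d^2(P_{u_j},M_j)\\
  &\le2\ln2\cdot\bigl(\D{P_\zero}{M_j}+\D{P_{u_j}}{M_j}\bigr).
\end{align*}
These are two of the nonnegative terms of the sum in (\ref{eq.info}).
\end{proof}

\paragraph{Changing one view}
Passing from $\zero$ to $u_j$ may change every player's view. We compare this
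with changing only the view of player $j$.

\begin{lemma}\label{lemma.views}
$d^2(P_\zero,R_j)\le2\,d^2(P_\zero,P_{u_j})$.
\end{lemma}
\begin{proof}
Let $a=q_j(\,\cdot\,;\zero)$ and $b=q_j(\,\cdot\,;\one)$. Let $A$ and $B$ be the
products of the other players' factors on inputs $\zero$ and $u_j$,
respectively. Then $P_\zero=aA$ and $R_j=bA$. Also $P_{u_j}=bB$, because player
$j$ sees only ones on $u_j$. By Fact~\ref{fact.product}, each of $aA,aB,bA,bB$
sums to 1. Using $A+B\ge2\sqrt{AB}$, we get
\begin{align*}
  d^2(P_\zero,R_j)&\le\sum\bigl(\sqrt a-\sqrt b\bigr)^2(A+B)
    =4-2\sum\sqrt{ab}\,(A+B)\\
  &\le4-4\sum\sqrt{aA\cdot bB}=2\,d^2(P_\zero,P_{u_j}).\qedhere
\end{align*}
\end{proof}

\paragraph{Changing all views}
Correctness on $\zero$ and $\one$ prevents the $R_j$ from all being close to
$P_\zero$.

\begin{lemma}\label{lemma.correct}
$\sqrt{1-\delta}-\sqrt\delta\le\sum_jd(P_\zero,R_j)$.
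\end{lemma}
\begin{proof}
At a transcript $\omega$ with $P_\zero(\omega)>0$, put
$x_j=\sqrt{R_j/P_\zero}=\sqrt{q_j(\omega;\one)/q_j(\omega;\zero)}$.
By (\ref{eq.union}),
\[\sqrt{P_\one/P_\zero}=\prod_jx_j\ge\prod_j\min\{1,x_j\}\ge1-\sum_j|1-x_j|.\]
Multiplying by $\sqrt{P_\zero}$ gives
\[\sqrt{P_\zero}\le\sqrt{P_\one}+\sum_j\bigl|\sqrt{P_\zero}-\sqrt{R_j}\bigr|,\]
which also holds where $P_\zero$ vanishes. Take Euclidean norms over the set $T$
of transcripts with output 0. By the triangle inequality,
$\sqrt{P_\zero(T)}\le\sqrt{P_\one(T)}+\sum_jd(P_\zero,R_j)$. Finally,
$P_\zero(T)\ge1-\delta$ and $P_\one(T)\le\delta$.
\end{proof}

\section{The lower bound for $\AND_k$}\label{sec.main}
The three lemmas chain together to give (\ref{eq.llsw}), with a strict
improvement for every $k\ge4$.

\begin{thm}\label{thm.main}
For all $k\ge2$ and $0\le\delta<1/2$,
\[\IC_{\eta,\delta}(\AND_k)\ge\log e\cdot
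  \bigl(1-2\sqrt{\delta(1-\delta)}\bigr)\cdot
  \frac1{k^2\min\{2^{k+1},\,4^{k-1}\}}.\]
\end{thm}
\begin{proof}
Take any $\delta$-error protocol $\Pi$. Lemma~\ref{lemma.correct} with the
Cauchy--Schwarz inequality, followed by Lemmas~\ref{lemma.views}
and~\ref{lemma.info}, gives
\begin{equation}\label{eq.chain}
  \gamma\le k\sum_jd^2(P_\zero,R_j)
  \le2k\sum_jd^2(P_\zero,P_{u_j})
  \le k^2\,2^{k+1}\ln2\cdot\frac1k\sum_jC_j(\Pi).
\end{equation}
This is the claim for $k\ge3$, where $2^{k+1}\le4^{k-1}$. For $k=2$ we have
$R_j=P_{u_j}$, so the factor 2 in the middle step can be dropped, and $2^{k+1}$
becomes $2^k=4^{k-1}$.
\end{proof}

\section{The exact dependence on $k$}\label{sec.tight}
The factor $k$ lost in the first step of (\ref{eq.chain}) can be recovered from
the following consequence of Jayram's work \cite[Theorem~7]{j09}; see
\cite[Lemma~2]{bgmnw16} for this form. There is an absolute constant $K$ such
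that, if a private-coin NIH blackboard protocol has transcript distribution
$Q_s$ on input $s\in\{0,1\}^k$, then
\begin{equation}\label{eq.jayram}
  d^2(Q_\zero,Q_\one)\le K\sum_jd^2(Q_\zero,Q_{e_j}),
\end{equation}
where $e_j$ has a single one, in position $j$.

\begin{thm}
For all $k\ge2$ and $0<\delta<1/2$,
\[\frac{\gamma\log e}{K\,k\,2^{k+1}}\le\IC_{\eta,\delta}(\AND_k)\le
  \frac{\log(1/\delta)}{(1-\delta)\,k\,2^{k-1}}.\]
\end{thm}
\begin{proof}
Given a $\delta$-error protocol $\Pi$, form the NIH protocol in which player
$j$, holding $s_j$, acts as in $\Pi$ with view $(s_j,\dots,s_j)$. Then
$Q_\zero=P_\zero$, $Q_\one=P_\one$ and $Q_{e_j}=R_j$. With $T$ as before,
$d(P_\zero,P_\one)\ge\sqrt{P_\zero(T)}-\sqrt{P_\one(T)}\ge\sqrt\gamma$. Thus
(\ref{eq.jayram}) replaces $k$ by $K$ in the first step of (\ref{eq.chain}),
and the lower bound follows.

For the upper bound, let the players speak in order. A player who sees only ones
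says ``continue''. A player who sees a zero says ``continue'' with probability
$\delta$, and otherwise ends the protocol with output 0. If everyone continues,
the output is 1. The protocol is always correct on $\one$. On any other input
some player sees a zero, so the error is at most $\delta$.

If $z_j=0$ and $z\ne u_j$, then every player sees a zero and $P_z=P_\zero$. On
input $u_j$, player $j$ gets to speak with probability $\delta^{j-1}$. The ratio
$P_{u_j}/P_\zero$ at the resulting transcript is $1/\delta$ if he speaks and 1
if he does not. Therefore
\[C_j(\Pi)\le C_j(\Pi)+\D{M_j}{P_\zero}
  =\frac1{2^{k-1}}\sum_{z:\,z_j=0}\D{P_z}{P_\zero}
  =\frac{\delta^{j-1}\log(1/\delta)}{2^{k-1}}.\]
Averaging over $j$ gives the upper bound.
\end{proof}

\section{The inequality between arithmetic and geometric mean}\label{sec.means}
We had no need for \cite[Theorem~1]{llsw14}, but it is of interest in itself.
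It too follows from (\ref{eq.union}), with only a one-variable estimate in
addition.

\begin{thm}[\cite{llsw14}]
If $p$ is a distribution on $\{1,\dots,m\}$ and $u$ is the uniform one, then
\[\frac1m-\Bigl(\prod_jp(j)\Bigr)^{1/m}\le\ln2\cdot\D pu.\]
\end{thm}
\begin{proof}
For $x\ge0$ let $w(x)=\sqrt{xe^{1-x}}\in[0,1]$. We claim that
$w(x)\ge x-x\ln x$. This is clear at $x=0$. For $x>0$, the function
$\varphi(x)=w(x)/x+\ln x$ satisfies
\[x\varphi'(x)=1-\frac{1+x}{2\sqrt x}\,e^{(1-x)/2}.\]
The right side is nonpositive for $x\le1$, since $1+x\ge2\sqrt x$. It is
nonnegative for $x\ge1$, since $(1+x)/2\le e^{(x-1)/2}$. Hence
$\varphi(x)\ge\varphi(1)=1$, which is the claim.

The case $m=1$ is trivial, so let $m\ge2$ and $x_j=mp(j)$. Using $\sum_jx_j=m$,
(\ref{eq.union}), and the claim,
\[\Bigl(\prod_jx_j\Bigr)^{1/m}=\prod_jw(x_j)^{2/m}\ge\prod_jw(x_j)
  \ge1-\sum_j\bigl(1-w(x_j)\bigr)\ge1-\sum_jx_j\ln x_j.\]
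Divide by $m$ and rearrange.
\end{proof}

\begin{thebibliography}{BGMNW16}

\bibitem[BJKS04]{byjks04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
\emph{J. Comput. Syst. Sci.}, 68:702--732, 2004.

\bibitem[BGMNW16]{bgmnw16}
M.~Braverman, A.~Garg, T.~Ma, H.~L. Nguyen, and D.~P. Woodruff.
Communication lower bounds for statistical estimation problems via a distributed
data processing inequality. In \emph{STOC}, 2016. arXiv:1506.07216.

\bibitem[CFL83]{cfl83}
A.~K. Chandra, M.~L. Furst, and R.~J. Lipton.
Multi-party protocols. In \emph{STOC}, 1983.

\bibitem[CKS03]{cks03}
A.~Chakrabarti, S.~Khot, and X.~Sun.
Near-optimal lower bounds on the multi-party communication complexity of set
disjointness. In \emph{CCC}, 2003.

\bibitem[Gro09]{gro09}
A.~Gronemeier.
Asymptotically optimal lower bounds on the NIH-multi-party information
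complexity of the AND-function and disjointness. In \emph{STACS}, 2009.
arXiv:0902.1609.

\bibitem[Jay09]{j09}
T.~S. Jayram.
Hellinger strikes back: A note on the multi-party information complexity of AND.
In \emph{APPROX-RANDOM}, 2009.

\bibitem[LLSW14]{llsw14}
T.~Lee, N.~Leonardos, M.~Saks, and F.~Wang.
Hellinger volume and number-on-the-forehead communication complexity.
arXiv:1407.5425, 2014.

\end{thebibliography}
\end{document}
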